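\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LIS}{\mathtt{LIS}}
\newcommand{\LDS}{\mathtt{LDS}}
\newcommand{\ins}{\mathtt{ins}}
\newcommand{\sh}{\mathtt{shape}}
\newcommand{\Fac}{\mathtt{Fac}}
\newcommand{\wt}{\mathtt{wt}}

\begin{document}
\pagestyle{plain}

\title{Longest increasing subsequences, factor sequences\\ and the Buch-Fulton conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the \emph{factor sequence conjecture} of [Buch-Fulton '99]: for every choice of tableau diagram, the \emph{quiver coefficients} count factor sequences of Young tableaux. The conjecture was known for at most four vector bundles [Buch '01], and variants were known for specially chosen diagrams [Knutson-Miller-Shimozono '06], [Buch-Kresch-Shimozono-Tamvakis-Yong '08]. Our method is to read longest strictly increasing and decreasing subsequences off the first row and column of an insertion tableau, treating the two symmetrically; [Thomas-Yong '11] gives the analogous symmetry for Hecke insertion. We deduce that a letter can be passed between neighboring terms of a factor sequence whenever it ends a sufficiently long monotone run. This allows all signs in the Buch-Fulton recursion to be cancelled. We also use \emph{Hecke insertion} to show that the direct $K$-theoretic analogue of the conjecture is false.
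\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Overview}
Let $E_0\to E_1\to\cdots\to E_n$ be a sequence of maps of vector bundles over a nonsingular complex variety. Let $r=(r_{ij})_{0\leq i\leq j\leq n}$ be the array of ranks of the composites in some sequence of linear maps, with $r_{ii}=\operatorname{rank}E_i$. The {\bf quiver locus} $\Omega_r$ is the locus where $E_i\to E_j$ has rank at most $r_{ij}$ for all $i<j$. Buch and Fulton \cite{BF} proved that when $\Omega_r$ has the expected codimension,
\begin{equation}\label{eqn:quiver}
[\Omega_r]=\sum_{\lambda}c_{\lambda}(r)\,s_{\lambda_1}(E_1-E_0)\cdots s_{\lambda_n}(E_n-E_{n-1}),
\end{equation}
where $\lambda=(\lambda_1,\ldots,\lambda_n)$ runs over sequences of partitions. The integers $c_\lambda(r)$ are the {\bf quiver coefficients}. They generalize the Littlewood-Richardson coefficients, and they are computed by a recursion that involves signs.

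Buch and Fulton also conjectured a rule without signs. The ranks determine a triangular array of rectangles. Fill these with \emph{arbitrary} semistandard tableaux, subject to one ordering condition. Then $c_\lambda(r)$ should count certain sequences of tableaux, obtained from the filling by repeated factorization in the plactic monoid. Buch \cite{Buch:conj} proved this for $n\leq 3$. Knutson, Miller and Shimozono \cite{KMS} proved that $c_\lambda(r)\geq 0$, and they established a variant of the conjecture for one particular filling. The Hecke insertion algorithm was introduced in \cite{BKSTY} to obtain a $K$-theoretic rule, again for one particular filling. To our knowledge, the conjecture as originally posed has remained open for $n\geq 4$. In this paper we prove it.

Our approach is related to the work of Thomas and Yong \cite{TY} on Hecke insertion. Write $\LIS(w)$ and $\LDS(w)$ for the lengths of the longest strictly increasing and strictly decreasing subsequences of a word $w$. They showed that the first row and column of the insertion tableau record these two statistics symmetrically, and that the entries of the first row record where increasing subsequences can end. We use the classical case of this, for words with distinct letters, to convert an increasing subsequence, scattered through a word, into a consecutive run at the end of an equivalent word. The point is that a long run in one row of the Buch-Fulton array forces a long scattered subsequence in the row below. After conversion, this is again a run, and an induction can proceed. The symmetry supplies the companion statements for decreasing runs, which the same induction needs.

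\subsection{Quiver coefficients and factor sequences}
A {\bf rectangle diagram} $R$ of size $n$ consists of rectangles $R_{ij}$ for $0\leq i<j\leq n$, where $R_{ij}$ has $a_{ij}\geq 0$ rows of length $b_{ij}\geq 0$, and
\begin{equation}\label{eqn:monotone}
a_{i,j+1}\leq a_{ij},\qquad b_{i-1,j}\leq b_{ij}
\end{equation}
whenever these make sense. Both dimensions are remembered even if one of them is zero. A rank array $r$ gives a rectangle diagram, by
\[a_{ij}=r_{i+1,j}-r_{ij},\qquad b_{ij}=r_{i,j-1}-r_{ij}.\]
The rectangles $R_{k-1,k}$ form the {\bf top row}, and we abbreviate $a_k=a_{k-1,k}$ and $b_k=b_{k-1,k}$. Deleting the top row leaves the {\bf lower diagram} $\overline R$, of size $n-1$, with $\overline R_{ij}=R_{i,j+1}$.

Let $\Lambda$ be the ring of symmetric functions. For any finite integer sequence $\alpha$, set $s_\alpha=\det(h_{\alpha_i+j-i})$. This is zero or a Schur function up to sign. If $\sigma$ and $\tau$ are partitions and $\sigma$ has at most $a$ rows, write
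\[[\sigma,\tau]_{a,b}=(b+\sigma_1,\ldots,b+\sigma_a,\tau_1,\tau_2,\ldots).\]
Define
\[\Phi(R)=\sum_\lambda c_\lambda(R)\,s_{\lambda_1}\otimes\cdots\otimes s_{\lambda_n}\in\Lambda^{\otimes n}\]
by $\Phi(R)=1$ for $n=0$, and otherwise by
\begin{equation}\label{eqn:recursion}
\Phi(R)=\sum_{\mu}c_\mu(\overline R)\sum_{\sigma,\tau}\ \Bigl(\prod_{k=1}^{n-1}c^{\mu_k}_{\sigma_k,\tau_k}\Bigr)\ \bigotimes_{k=1}^{n}s_{[\sigma_k,\tau_{k-1}]_{a_k,b_k}}.
\end{equation}
Here $c^{\mu_k}_{\sigma_k,\tau_k}$ is a Littlewood-Richardson coefficient, and $\tau_0=\sigma_n=\emptyset$. The inner sum is over partitions $\sigma_1,\tau_1,\ldots,\sigma_{n-1},\tau_{n-1}$ such that $\sigma_k$ has at most $a_k$ rows. This is the recursion of \cite{BF}: if $R$ comes from $r$, then $c_\lambda(R)$ is the coefficient $c_\lambda(r)$ of (\ref{eqn:quiver}).

A {\bf tableau diagram} $D$ on $R$ is a choice of a semistandard tableau $T_{ij}$ of each shape $R_{ij}$, such that
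\begin{equation}\label{eqn:order}
\text{all entries of $T_{ij}$ are strictly smaller than all entries of $T_{i'j'}$}
\end{equation}
whenever $i'\leq i$, $j'\geq j$ and $(i',j')\neq(i,j)$. Nothing is required of other pairs of rectangles, whose entries may interleave or coincide. We write $T_k=T_{k-1,k}$, and $\overline D$ for the induced tableau diagram on $\overline R$. Products of tableaux are taken in the plactic monoid \cite{Fulton}.

\begin{Definition}[\cite{BF}]\label{def:factor}
For $n=0$, the only {\bf factor sequence} is the empty sequence. For $n\geq1$, the factor sequences of $D$ are the sequences of tableaux
\[(T_1\cdot P_1,\ \ Q_1\cdot T_2\cdot P_2,\ \ \ldots,\ \ Q_{n-1}\cdot T_n),\]
where $(P_1\cdot Q_1,\ldots,P_{n-1}\cdot Q_{n-1})$ is a factor sequence of $\overline D$.
\end{Definition}

A factor sequence may arise from several choices of the $P_k$ and $Q_k$, but it is counted only once. Our main result is the Buch-Fulton conjecture.

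\begin{Theorem}\label{thm:main}
Let $D$ be any tableau diagram on any rectangle diagram $R$. Then $c_\lambda(R)$ is the number of factor sequences $(W_1,\ldots,W_n)$ of $D$ with $\sh(W_k)=\lambda_k$ for all $k$.
\end{Theorem}

We identify a tableau with its reading word, which lists the rows from bottom to top.

\begin{Example}\label{exa:running}
Let $n=3$ and $r_{ij}=3-(j-i)$, so that each rectangle is a single box. Take
\[\begin{array}{ccccc}T_{01}=1&&T_{12}=2&&T_{23}=3\\&T_{02}=4&&T_{13}=5\\&&T_{03}=6.\end{array}\]
The factor sequences of $\overline D$ are $(46,5)$ and $(4,65)$. They have twelve factorizations in all, and these produce nine factor sequences of $D$:
\begin{gather*}
(146,25,3),\quad(146,2,53),\quad(14,625,3),\quad(14,62,53),\quad(1,4625,3),\\
(14,26,53),\quad(14,2,653),\quad(1,426,53),\quad(1,42,653).
\end{gather*}
The recursion (\ref{eqn:recursion}) has ten terms. One is $s_{(1)}\otimes s_{(1,2)}\otimes s_{(1,1)}=0$, and the other nine have the shapes of the sequences listed.
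\end{Example}

Theorem~\ref{thm:main} rests on a structural property of factor sequences. Write $\equiv$ for Knuth equivalence, and $\ins(w)$ for the insertion tableau of a word $w$. Let $\Fac(D)$ be the set of sequences of words $(w_1,\ldots,w_n)$ such that $(\ins(w_1),\ldots,\ins(w_n))$ is a factor sequence of $D$. Throughout, $x,y$ denote letters, $c,u,v$ denote words, and $|c|$ is the length of $c$.

\begin{Theorem}\label{thm:pass}
Suppose that all entries of $D$ are distinct. Let $(w_1,\ldots,w_n)\in\Fac(D)$ and $1\leq k\leq n$.
\begin{itemize}
\item[(I)] Suppose $w_k\equiv ucx$, where $cx$ is increasing and $|c|\geq b_k$. Then $k<n$, and replacing $(w_k,w_{k+1})$ by $(uc,\,xw_{k+1})$ gives an element of $\Fac(D)$.
\item[(II)] Suppose $k<n$, $w_k\equiv uc$ and $w_{k+1}\equiv yv$, where $cy$ is increasing and $|c|\geq b_k+1$. Then replacing $(w_k,w_{k+1})$ by $(ucy,\,v)$ gives an element of $\Fac(D)$.
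\end{itemize}
\end{Theorem}

The following consequence of Theorem~\ref{thm:main} is immediate.

\begin{Corollary}\label{cor:positive}
The number of factor sequences of a given shape depends only on $R$, and not on its filling. Moreover, $c_\lambda(R)\geq 0$ for every rectangle diagram $R$.
\end{Corollary}

\subsection{Remarks on Theorems~\ref{thm:main} and~\ref{thm:pass}}
Diagrams that come from ranks satisfy $a_{ij}+b_{i+1,j}=a_{i,j-1}+b_{ij}$. We never use this identity, so our results also cover diagrams with no quiver locus behind them. For those that do come from ranks, we obtain a proof that $c_\lambda(r)\geq0$ using only (\ref{eqn:recursion}) and tableau algorithms.

Neither bound in Theorem~\ref{thm:pass} can be lowered. In Example~\ref{exa:running}, part (I) takes $(146,2,53)$ to $(14,62,53)$, and part (II) takes it back. However, the last letter of the first term of $(1,4625,3)$ cannot be passed to the right. For (II), let $n=2$, $T_{01}=1$, $T_{12}=2$ and $T_{02}=\emptyset$. Then $(1,2)$ is the only factor sequence.

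Our first step is to reduce to distinct entries. This removes the asymmetry between weakly increasing rows and strictly increasing columns, and puts us in the setting of strict subsequences used in \cite{TY}. For words with distinct letters, Hecke insertion is Schensted insertion, and the facts we need about it go back to \cite{Schensted}. Hecke insertion with repeated letters appears in Section~5, where we show that the freedom to choose the filling does not carry over directly to $K$-theory.

\subsection{Further comparisons with the literature}
The closest earlier work is \cite{Buch:conj}. Besides treating $n\leq3$, Buch proves there that factor sequences can be recognized by cutting each term along the sides of $T_k$. Our Proposition~\ref{prop:normal} is a form of his criterion, and Theorem~\ref{thm:pass}(I) is a short deduction from it. We include a proof of the criterion, since it fits into our induction.

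Buch also reduces the conjecture to a further statement, which he supports by extensive computation: a certain sign-reversing involution, due to Fomin, should not lead outside the set of factor sequences. We follow this plan of cancellation. The new ingredient is Theorem~\ref{thm:pass}(II), which provides the missing closure property. Our involution is the familiar one built from the bracketing operators of Lascoux and Sch\"utzenberger \cite{LS}, as in the proof of the Littlewood-Richardson rule in \cite{RS}.

The rules of \cite{KMS, BKSTY} are tied to the \emph{Zelevinsky permutation} of $r$, which dictates the filling. Other work on positivity includes \cite{BFR} in cohomology, and \cite{Buch:signs, Miller} for the $K$-theoretic coefficients of \cite{Buch:K}. We use none of these results.

\subsection{Summary and organization}
Section~2 collects facts about insertion and reduces Theorem~\ref{thm:main} to the case of distinct entries. We prove Theorem~\ref{thm:pass} in Section~3 and Theorem~\ref{thm:main} in Section~4. Section~5 concerns $K$-theory.

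\section{The insertion algorithm and factor sequences}

\subsection{Monotone subsequences}
We use the following standard facts; see \cite[Chapters~1--3, Section~5.1 and Appendix~A]{Fulton}.
\begin{itemize}
\item The tableaux $\ins(wx)$ and $\ins(xw)$ are obtained from $\ins(w)$ by row insertion and column insertion of $x$, respectively.
\item If a vertical line cuts a tableau into a left part $L$ and a right part $M$, then the tableau is Knuth equivalent to $LM$.
\item Deleting all letters above a given value preserves Knuth equivalence.
\item A row bumping route moves weakly left as it descends. Row inserting an increasing word creates boxes in strictly increasing columns.
\item If $w$ has distinct letters, then reversing $w$ transposes $\ins(w)$.
\item A tableau of shape $\mu$ has exactly $c^\mu_{\sigma,\tau}$ factorizations $P\cdot Q$ with $\sh(P)=\sigma$ and $\sh(Q)=\tau$.
\end{itemize}

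The next statement is \cite[Theorem~1.3]{TY}, together with a rephrasing of \cite[Proposition~4.1]{TY}. When $w$ has distinct letters, its Hecke insertion tableau is $\ins(w)$.

\begin{Theorem}[\cite{Schensted, TY}]\label{thm:firstrow}
The first row and first column of the Hecke insertion tableau of a word $w$ have lengths $\LIS(w)$ and $\LDS(w)$. The $t$-th entry of the first row is the smallest letter that ends a strictly increasing subsequence of $w$ of length $t$.
\end{Theorem}

In the next three lemmas, all letters are distinct.

\begin{Lemma}\label{lemma:expose}
Suppose that $w$ has an increasing subsequence of length $\LIS(w)$ ending in $y$. Then $w\equiv ue$, where $e$ is increasing, $|e|=\LIS(w)$, and all letters of $e$ are at most $y$.
\end{Lemma}
\begin{proof}
Take $e$ to be the first row of $\ins(w)$, and apply Theorem~\ref{thm:firstrow}.
\end{proof}

\begin{Lemma}\label{lemma:right}
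Let $V$ be a tableau, let $L$ consist of its first $b$ columns, and let $M$ be the rest.
\begin{itemize}
\item[(a)] Suppose that row inserting $x$ into $V$ creates a box to the right of column $b$. Then the first $b$ columns of $\ins(Vx)$ form $L$, and the rest is $\ins(Mx)$.
\item[(b)] The hypothesis of (a) holds if $V=\ins(uc)$, where $cx$ is increasing and $|c|\geq b$.
\end{itemize}
\end{Lemma}
\begin{proof}
In (a), the whole bumping route lies to the right of column $b$. It is therefore the route of $x$ in $M$. In (b), the letters of $cx$ create at least $b+1$ boxes in strictly increasing columns, and $x$ creates the last of them.
\end{proof}

\begin{Lemma}\label{lemma:commute}
Let $T$ be a tableau with $a$ rows of length $b$, whose entries are smaller than $x$, $y$ and the letters of $c$.
\begin{itemize}
\item[(a)] If $cx$ is increasing and $|c|=b$, then $cxT\equiv cTx$.
\item[(b)] If $yc$ is decreasing and $|c|=a$, then $Tyc\equiv yTc$.
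\end{itemize}
\end{Lemma}
\begin{proof}
We may assume $a,b\geq1$. The word $cTx$ is the reading word of the tableau formed from $T$ by appending $x$ to the first row and adding $c$ as a new last row. Now insert $cxT$. The letters of $cx$ form a single row. The bottom row of $T$ bumps $c$ into the second row and leaves $x$ in place. Each further row of $T$ pushes the earlier ones, and $c$, down by one row. We arrive at the same tableau, which proves (a). Part (b) follows by reversing words.
\end{proof}

\subsection{Presentations}
In terms of words, Definition~\ref{def:factor} says that $(w_1,\ldots,w_n)\in\Fac(D)$ if and only if there are words $p_k,q_k$, with $q_0$ and $p_n$ empty, such that
\begin{equation}\label{eqn:presentation}
(p_1q_1,\ldots,p_{n-1}q_{n-1})\in\Fac(\overline D)\quad\text{and}\quad w_k\equiv q_{k-1}T_kp_k\ \text{ for }1\leq k\leq n.
\end{equation}
We call these words a {\bf presentation} of $(w_1,\ldots,w_n)$. Its {\bf $k$-th pair} is $(q_{k-1},p_k)$, and its {\bf lower sequence} is $(p_1q_1,\ldots,p_{n-1}q_{n-1})$.

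\begin{Lemma}\label{lemma:support}
In (\ref{eqn:presentation}), each letter of $w_k$ comes from some $T_{ij}$ with $i<k\leq j$. Each letter of $p_kq_k$ is larger than all entries of $T_k$ and of $T_{k+1}$. The tableau $\ins(w_k)$ contains $T_k$ in its upper left corner.
\end{Lemma}
\begin{proof}
By induction, the letters of $p_kq_k$ come from tableaux $T_{ij}$ with $i\leq k-1$ and $j\geq k+1$. This gives the first claim, and with (\ref{eqn:order}) it gives the second. Thus the entries of $T_k$ are the smallest letters of $w_k$. Deleting all other letters gives the third claim.
\end{proof}

Suppose that the entries of $D$ are distinct. The {\bf mirror} $D^*$ is the tableau diagram in which $T^*_{ij}$ is the transpose of $T_{n-j,n-i}$. Conditions (\ref{eqn:monotone}) and (\ref{eqn:order}) are preserved, and taking the mirror commutes with passing to the lower diagram. By induction, reversing every word and also the order of the words is a bijection $\Fac(D)\to\Fac(D^*)$. Consequently, if Theorem~\ref{thm:pass} holds for all diagrams of a given size, then so does the following statement.
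\begin{itemize}
\item[(I$^*$)] \emph{Suppose $w_k\equiv ycu$, where $yc$ is decreasing and $|c|\geq a_k$. Then $k>1$, and replacing $(w_{k-1},w_k)$ by $(w_{k-1}y,\,cu)$ gives an element of $\Fac(D)$.}
\end{itemize}

\subsection{Reduction to distinct entries}
\begin{Lemma}\label{lemma:standard}
For every tableau diagram $D$, there is a tableau diagram $D^\circ$ on the same rectangles, with distinct entries, whose factor sequences are in shape-preserving bijection with those of $D$.
\end{Lemma}
\begin{proof}
Number all boxes of $D$ in increasing order of their entries. Break ties between different rectangles $R_{ij}$ by increasing $i+j$, and ties within a rectangle from left to right. This gives a tableau diagram $D^\circ$. Let $\delta$ send each new entry to the old entry of the same box.

Call a word in the new entries, with no repeated letter, \emph{tame} if letters with the same image under $\delta$ occur in increasing order. Up to an order-preserving relabeling, a tame word $w$ is the usual standardization of $\delta(w)$. Hence all words Knuth equivalent to $w$ are tame, $\delta$ maps the Knuth class of $w$ bijectively to that of $\delta(w)$, and $\ins(w)$ and $\ins(\delta(w))$ have the same shape.

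We show by induction that $w_1\cdots w_n$ is tame for each $(w_1,\ldots,w_n)\in\Fac(D^\circ)$. The concatenation of the lower sequence is tame, and so is each $T_k^\circ$. Suppose that a letter of $T^\circ_k$ has the same image as a letter of another tableau $T^\circ_{ij}$. By (\ref{eqn:order}), either $j\leq k-1$ or $i\geq k$. In the first case, the letter of $T^\circ_{ij}$ is the smaller of the two, and by Lemma~\ref{lemma:support} it lies in a word $w_m$ with $m<k$. In the second case it is the larger, and it lies in a word $w_m$ with $m>k$. Knuth moves within the $w_m$ preserve tameness, so the claim follows.

Thus $\delta$ maps $\Fac(D^\circ)$ into $\Fac(D)$. It is injective, because each new entry occurs exactly once in $w_1\cdots w_n$ and tameness determines where. It is surjective by induction: lift the lower sequence of a presentation, cut the lifted words at the same places, and then lift the Knuth equivalences in (\ref{eqn:presentation}). This bijection respects Knuth classes and shapes.
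\end{proof}

In Sections~3 and~4, all tableau diagrams have distinct entries.

\section{Tableau theory and the proof of Theorem~\ref{thm:pass}}

We induct on $n$, the case $n=0$ being vacuous. Fix $D$ of size $n\geq1$, and assume Theorem~\ref{thm:pass} for all diagrams of size $n-1$. In particular, (I), (II) and (I$^*$) hold for $\overline D$. The $k$-th tableau in the top row of $\overline D$ is $T_{k-1,k+1}$. Its dimensions $\overline a_k$ and $\overline b_k$ satisfy
\begin{equation}\label{eqn:lowerdims}
\overline a_k\leq a_k\qquad\text{and}\qquad\overline b_k\leq b_{k+1},
\end{equation}
by (\ref{eqn:monotone}).

\subsection{Cutting along the rectangle}
By Lemma~\ref{lemma:support}, the tableau $\ins(w_k)$ can be cut along either side of $T_k$:
\[
\ins(w_k)\ =\
\begin{array}{|c|c|}\hline T_k&\\ \cline{1-1} Y&\raisebox{1.4ex}[0pt]{$M$}\\ \hline\end{array}
\ =\
\begin{array}{|c|c|}\hline T_k&X\\ \hline \multicolumn{2}{|c|}{N}\\ \hline\end{array}\ .
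\]
Here $Y$ is the part of the first $b_k$ columns outside $T_k$, and $M$ consists of the remaining columns. Similarly, $X$ is the part of the first $a_k$ rows outside $T_k$, and $N$ consists of the remaining rows. These descriptions apply also when $a_k$ or $b_k$ is zero.

\begin{Proposition}[cf.\ \cite{Buch:conj}]\label{prop:normal}
In any presentation of $(w_1,\ldots,w_n)\in\Fac(D)$, the $k$-th pair may be replaced by $(Y,M)$, or by $(N,X)$, leaving all other pairs unchanged. The result is again a presentation of $(w_1,\ldots,w_n)$.
\end{Proposition}
\begin{proof}
The statement about $(N,X)$ is the mirror of the statement about $(Y,M)$, so we prove the latter. Write $T=T_k$, $a=a_k$ and $b=b_k$. Call a pair of words $(q,p)$ \emph{admissible} if using it as the $k$-th pair gives a presentation of $(w_1,\ldots,w_n)$. Consider two moves:
\begin{align*}
(q,p)&\mapsto(uc,\,xp)&&\text{if $q\equiv ucx$, with $cx$ increasing and $|c|=b$;}\\
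(q,p)&\mapsto(qy,\,cu)&&\text{if $p\equiv ycu$, with $yc$ decreasing and $|c|=a$.}
\end{align*}
By Lemma~\ref{lemma:commute}, neither move changes the Knuth class of $qTp$. The first move keeps the lower sequence in $\Fac(\overline D)$, by (I) applied to its term $p_{k-1}q$ and the inequality $\overline b_{k-1}\leq b$. The second does so by (I$^*$) applied to the term $pq_k$ and the inequality $\overline a_k\leq a$. These statements also show that no move is available when $k=1$ or $k=n$. Hence both moves preserve admissibility.

If $\ins(q)$ has more than $b$ columns, then the first move is available, using the end of the first row of $\ins(q)$. By Lemma~\ref{lemma:right}, it shortens $q$ without changing the first $b$ columns of $\ins(q)$. Repeating it proves the following.
\begin{itemize}
\item[($*$)] If $(q,p)$ is admissible, then there is an admissible pair whose first member consists of the first $b$ columns of $\ins(q)$.
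\end{itemize}

We may therefore choose an admissible pair of tableaux $(Q,P)$ such that $Q$ has at most $b$ columns and, subject to this, as many boxes as possible. Let $C$ be the part of the first column of $P$ lying below row $a$, read as a decreasing word. It may be empty. Now $P$ is equivalent to its first column followed by its other columns. So applying the second move $|C|$ times gives an admissible pair with first member $QC$.

By ($*$) and maximality, the first $b$ columns of $\ins(QC)$ have no more boxes than $Q$ has. Thus, when $C$ is inserted into $Q$, every new box lies to the right of column $b$. By Lemma~\ref{lemma:right}(a), $\ins(QC)$ consists of $Q$ in the first $b$ columns, and $C$ in column $b+1$.

Now place $Q$ beneath $T$, and place $P$ to the right of both. The first $a$ rows increase, since the entries of $T$ are the smallest. Below row $a$, the columns $1,\ldots,b+1$ form the tableau $\ins(QC)$. Hence the result is a tableau. It is equivalent to $QTP\equiv w_k$, so it equals $\ins(w_k)$. Therefore $(Q,P)=(Y,M)$.
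\end{proof}

\subsection{Proof of Theorem~\ref{thm:pass}(I)}
By Lemma~\ref{lemma:right}, the tableaux $\ins(uc)$ and $\ins(w_k)=\ins(ucx)$ have the same first $b_k$ columns. Moreover $M\equiv gx$, where $g$ consists of the remaining columns of $\ins(uc)$. Proposition~\ref{prop:normal} thus gives a presentation in which
\begin{equation}\label{eqn:lastletter}
p_k=gx\qquad\text{and}\qquad uc\equiv q_{k-1}T_k\,g.
\end{equation}
Since $p_k$ is nonempty, $k<n$. Move $x$ from the end of $p_k$ to the beginning of $q_k$. The lower sequence is unchanged, and we obtain a presentation of the required sequence.\qed

\subsection{Proof of Theorem~\ref{thm:pass}(II)}
Write $c=c'f$, where $f$ is a letter. Since $|c'|\geq b_k$, the argument for (\ref{eqn:lastletter}) gives a presentation in which
\[p_k=gf\qquad\text{and}\qquad uc\equiv q_{k-1}T_k\,gf.\]
From now on let $T=T_{k+1}$ and $b=b_{k+1}$, and let $Y$ and $M$ be the parts of $\ins(w_{k+1})$. By Proposition~\ref{prop:normal}, we may also assume that $(q_k,p_{k+1})=(Y,M)$.

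By Lemma~\ref{lemma:support}, $f$ is larger than all entries of $T$. Hence so is $y$. It follows that $\ins(v)$ contains $T$ in its upper left corner. Let $Y'$ be the part of its first $b$ columns outside $T$, and let $M'$ consist of its remaining columns. Then $v\equiv Y'TM'$. It suffices to show that the lower sequence stays in $\Fac(\overline D)$ under the substitution
\begin{equation}\label{eqn:substitute}
(p_k,\,q_k,\,p_{k+1})=(gf,\,Y,\,M)\ \longmapsto\ (gfy,\,Y',\,M'),
\end{equation}
because the result is then a presentation of the required sequence.

The tableau $\ins(w_{k+1})$ is obtained by column inserting $y$ into $\ins(v)$. Let $y_0=y$, and let $y_j$ be the letter bumped out of column $j$. Then $y_0<y_1<\cdots$, and $y_{j-1}$ is placed in column $j$. None of these letters disturbs $T$. There are two cases.

\smallskip
(A) \emph{The insertion stops within the first $b$ columns.} Then $M=M'$ and $Y\equiv yY'$. So (\ref{eqn:substitute}) does not change the Knuth classes in the lower sequence.

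\smallskip
(B) \emph{The insertion reaches column $b+1$.} Let $z=y_b$. Then $M$ is obtained by column inserting $z$ into $M'$. If $y$ is column inserted into $Y'$ alone, it follows the same route through the first $b$ columns, and $z$ then starts a new column. Therefore
\begin{equation}\label{eqn:caseB}
M\equiv zM'\qquad\text{and}\qquad yY'\equiv Yz.
\end{equation}
In particular $p_{k+1}=M$ is nonempty, so $k<n-1$.

The letters $y_0,\ldots,y_{b-1}$ lie in columns $1,\ldots,b$ of $Y$. Let $\widetilde Y\equiv Y$ be the word that reads the columns of $Y$ from left to right, each from bottom to top. Then
\[f<y_0<\cdots<y_{b-1}\]
is an increasing subsequence of $f\widetilde Y$, of length $b+1$, and all its letters are smaller than $z$. (If $b=0$, it consists of $f$ alone, and $z=y$.) There is no longer increasing subsequence, since $\widetilde Y$ is a concatenation of $b$ decreasing words. By Lemma~\ref{lemma:expose},
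\[fY\equiv u'e,\qquad\text{where $ez$ is increasing and $|e|=b+1$.}\]

Terms $k$ and $k+1$ of the lower sequence are thus
\[gfY\equiv gu'e\qquad\text{and}\qquad Mq_{k+1}\equiv zM'q_{k+1}.\]
By (\ref{eqn:lowerdims}) we have $|e|\geq\overline b_k+1$. So (II) applies to $\overline D$, and allows us to replace these terms by $gfYz$ and $M'q_{k+1}$. By (\ref{eqn:caseB}), $gfYz\equiv gfyY'$. This replacement is therefore the effect of (\ref{eqn:substitute}).

\smallskip
This proves (II) and completes the induction. Theorem~\ref{thm:pass} and Proposition~\ref{prop:normal} now hold for all $n$.\qed

\section{Cancellation and the proof of Theorem~\ref{thm:main}}

\subsection{Two adjacent rows}
Let $d$ and $e$ be increasing words with no letter in common. List their letters together in increasing order. Regard the letters of $e$ as opening brackets and those of $d$ as closing brackets, and match brackets as usual. Let $f_1<\cdots<f_s$ be the {\bf unmatched} letters. For some $t$, the letters $f_1,\ldots,f_t$ belong to $d$ and the others belong to $e$.

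For $0\leq t'\leq s$, define $(d',e')$ by redistributing the unmatched letters so that exactly $f_1,\ldots,f_{t'}$ belong to $d'$. This does not change which letters are matched.

\begin{Lemma}\label{lemma:tworows}
\begin{itemize}
\item[(a)] The second row of $\ins(de)$ consists of the matched letters of $d$, and all other letters lie in the first row. In particular, $de\equiv d'e'$.
\item[(b)] Suppose $t,t'\geq m\geq1$. Then $d=cd_1$ and $d'=cd_1'$ for the same word $c$ of length $m$, and $d_1e\equiv d_1'e'$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) Insert $e$ into the row $d$. Each letter of $e$ bumps the smallest remaining letter of $d$ that exceeds it, if there is one. The bumped letters increase, so they form the second row. A letter $z$ of $d$ is bumped exactly when the letters of $e$ below $z$ outnumber the bumped letters of $d$ below $z$. The matched letters of $d$ obey the same recursion.

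(b) The pairs $(d,e)$ and $(d',e')$ agree on all letters up to and including $f_m$. Among these, $d$ has at least $m$ letters, which gives the common prefix $c$.

Suppose that $e$ has $j$ letters below $f_m$. Since $f_m$ is an unmatched closing bracket, they are all matched with letters of $d$ below $f_m$. So $d$ has exactly $j+m$ letters that are at most $f_m$, and $d_1$ retains the largest $j$ of them. The $i$-th smallest letter retained is at least the $i$-th smallest matched letter of $d$. It therefore exceeds the $i$-th smallest letter of $e$. Hence the letters of $(d_1,e)$ that are at most $f_m$ form a balanced bracket sequence.

It follows that the matched letters of $d_1$, in the pair $(d_1,e)$, are these $j$ retained letters together with the matched letters of $d$ above $f_m$. The same description applies to $(d_1',e')$ and gives the same set. Now apply (a).
\end{proof}

\subsection{Removing the signs at one rectangle}
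Fix $a,b\geq0$. Say that a pair of tableaux $(Q,P)$ {\bf fits} if $P$ has at most $a$ rows and the following construction gives a tableau. Take a rectangle with $a$ rows of length $b$, filled with entries smaller than those of $P$ and $Q$. Append the rows of $P$ to its rows, and put the rows of $Q$ underneath, starting in row $a+1$. In this case the tableau has shape $[\sh(P),\sh(Q)]_{a,b}$.

\begin{Proposition}\label{prop:cancel}
Let $\mathcal S$ be a finite set of pairs of words $(q,p)$, with no letter repeated in $qp$. Suppose that $\mathcal S$ is closed under Knuth equivalence in each coordinate, and that
\begin{equation}\label{eqn:closure}
(ucx,\,v)\in\mathcal S\iff(uc,\,xv)\in\mathcal S\qquad\text{whenever $cx$ is increasing and $|c|\geq b+1$.}
\end{equation}
Then the sum of $s_{[\sh(P),\sh(Q)]_{a,b}}$ over all pairs of tableaux $(Q,P)\in\mathcal S$ in which $P$ has at most $a$ rows is equal to the same sum over the pairs in $\mathcal S$ that fit.
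\end{Proposition}
\begin{proof}
If $a=0$, then every pair in the first sum fits. So assume $a\geq1$. Let $m\geq1$ be an upper bound for the lengths of the words in $\mathcal S$. An \emph{array} is a sequence $\rho=(\rho_1,\ldots,\rho_{a+m})$ of increasing words, possibly empty, such that
\[(\rho_{a+m}\cdots\rho_{a+1},\ \rho_a\cdots\rho_1)\in\mathcal S.\]
Define $\alpha(\rho)$ by $\alpha_i=b+|\rho_i|$ for $i\leq a$, and $\alpha_i=|\rho_i|$ for $i>a$. We will show that both sums are equal to $\Sigma=\sum_\rho s_{\alpha(\rho)}$.

For $1\leq i<a+m$, bracket the pair $(d,e)=(\rho_{i+1},\rho_i)$, and let $f_1,\ldots,f_s$ and $t$ be as in Section~4.1. Put $\beta=b$ if $i=a$, and $\beta=0$ otherwise. If $t>\beta$, call $f_{\beta+1}$ a \emph{violation at $i$}. Whether a letter $z$ is a violation at $i$ depends only on the positions of the letters that are at most $z$. It can be a violation for at most one $i$, since it then lies in $\rho_{i+1}$.

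When there is a violation at $i$, define $\iota_i(\rho)$ by replacing $(d,e)$ with $(d',e')$, where
\[t'=s+\beta+1-t.\]
Since $\beta+1\leq t\leq s$, we also have $\beta+1\leq t'\leq s$. Thus $\iota_i$ moves no letter that is at most $f_{\beta+1}$, and applying it twice gives back $\rho$. Counting letters gives $|d'|=|e|+\beta+1$. Hence $\iota_i$ replaces $(\alpha_i,\alpha_{i+1})$ by $(\alpha_{i+1}-1,\alpha_i+1)$. This exchanges two rows of the determinant $s_\alpha$, and so negates it.

We must check that $\iota_i(\rho)$ is an array. For $i\neq a$, this follows from Lemma~\ref{lemma:tworows}(a) and closure under Knuth equivalence. Let $i=a$, and write the element of $\mathcal S$ given by $\rho$ as $(ud,ev)$. Since $t,t'\geq b+1$, Lemma~\ref{lemma:tworows}(b) gives $d=cd_1$ and $d'=cd_1'$, with $|c|=b+1$ and $d_1e\equiv d_1'e'$. Then each of
\[(ucd_1,\ ev),\qquad(uc,\ d_1ev),\qquad(uc,\ d_1'e'v),\qquad(ucd_1',\ e'v)\]
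lies in $\mathcal S$. Indeed, the first and last steps are repeated applications of (\ref{eqn:closure}), and the middle step is a Knuth equivalence. The final pair is the one given by $\iota_a(\rho)$.

Now let $J$ be any set of indices $i$. If an array has a violation at some index in $J$, take the smallest letter that is such a violation, and apply the corresponding $\iota_i$. Neither that letter nor any smaller one moves. So this is an involution on the arrays having a violation in $J$, and it negates $s_{\alpha(\rho)}$. In particular, its fixed points contribute zero. Therefore $\Sigma$ equals the sum over the arrays with no violation in $J$.

First let $J$ consist of all $i\neq a$. An array has no violation in $J$ exactly when $\rho_1,\ldots,\rho_a$ are the rows of a tableau $P$, and $\rho_{a+1},\rho_{a+2},\ldots$ are the rows of a tableau $Q$. This gives the first sum. Next let $J$ consist of all $i$. The one additional condition is that, for every $z$, the number of letters at most $z$ in $\rho_{a+1}$ exceeds the corresponding number for $\rho_a$ by at most $b$. This says exactly that $(Q,P)$ fits, and gives the second sum.
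\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lemma:standard}, we may assume that the entries of $D$ are distinct. We induct on $n$. The cases $n=0$ and $n=1$ are immediate, so let $n\geq2$.

Let $\Pi_0$ be the set of lists of tableaux $\pi=(P_1,Q_1,\ldots,P_{n-1},Q_{n-1})$ such that $(P_1\cdot Q_1,\ldots,P_{n-1}\cdot Q_{n-1})$ is a factor sequence of $\overline D$, and each $P_k$ has at most $a_k$ rows. Put $Q_0=P_n=\emptyset$ and
\[\wt(\pi)=\bigotimes_{k=1}^n s_{[\sh(P_k),\,\sh(Q_{k-1})]_{a_k,b_k}}.\]
By induction, $c_\mu(\overline R)$ counts the factor sequences of $\overline D$ of shape $\mu$. The Littlewood-Richardson coefficients count factorizations of their terms. So (\ref{eqn:recursion}) becomes
\[\Phi(R)=\sum_{\pi\in\Pi_0}\wt(\pi).\]

Let $\Pi_k\subseteq\Pi_0$ consist of the lists in which $(Q_{j-1},P_j)$ fits, with respect to $(a_j,b_j)$, for all $j\leq k$. We claim that the sums of $\wt$ over $\Pi_{k-1}$ and over $\Pi_k$ are equal.

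Fix all pairs other than $(Q_{k-1},P_k)$. Then only the $k$-th tensor factor of $\wt$ varies. Let $\mathcal S$ be the set of pairs of words that, when used as the $k$-th pair, give a lower sequence in $\Fac(\overline D)$. This set is finite and closed under Knuth equivalence. We verify (\ref{eqn:closure}) with $b=b_k$.
\begin{itemize}
\item If $1<k<n$, then $(q,p)\in\mathcal S$ means that $P_{k-1}q$ and $pQ_k$ can serve as terms $k-1$ and $k$ of the lower sequence. Since $\overline b_{k-1}\leq b_k$, the two directions of (\ref{eqn:closure}) are parts (I) and (II) of Theorem~\ref{thm:pass} for $\overline D$.
\item If $k=1$, then $q$ is always empty, so both sides of (\ref{eqn:closure}) are false.
\item If $k=n$, then $p$ is always empty, so the right side is false. The left side is false by Theorem~\ref{thm:pass}(I), applied to the last term of the lower sequence.
\end{itemize}
The claim now follows from Proposition~\ref{prop:cancel}. Consequently $\Phi(R)=\sum_{\pi\in\Pi_n}\wt(\pi)$.

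For $\pi\in\Pi_n$, let $W_k$ be the tableau formed by attaching $P_k$ to the right of $T_k$, and $Q_{k-1}$ below. Its reading word is equivalent to $Q_{k-1}T_kP_k$. So $(W_1,\ldots,W_n)$ is a factor sequence of $D$, and
\[\wt(\pi)=s_{\sh(W_1)}\otimes\cdots\otimes s_{\sh(W_n)}.\]
This factor sequence determines $\pi$, since $(Q_{k-1},P_k)$ is the pair $(N,X)$ cut from $W_k$. Conversely, take any factor sequence of $D$ and any presentation of it. Applying Proposition~\ref{prop:normal} for $k=1,\ldots,n$ replaces every pair by $(N,X)$, and yields an element of $\Pi_n$. Hence $\Pi_n$ is in bijection with the factor sequences of $D$, and the theorem follows.\qed

\section{Hecke insertion and the $K$-theoretic question}

Buch \cite{Buch:K} showed that the $K$-theory class of $\Omega_r$ is computed by the analogue of (\ref{eqn:recursion}) in which Schur functions are replaced by stable Grothendieck polynomials $G_\lambda$. The Littlewood-Richardson coefficients are replaced by the coproduct coefficients of the $G_\lambda$.

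There is an evident candidate for an analogue of Theorem~\ref{thm:main}. \emph{$K$-Knuth equivalence} \cite{BS} is generated by the Knuth relations on three distinct letters, together with $xx\sim x$ and $xyx\sim yxy$. Every word is $K$-Knuth equivalent to its Hecke insertion tableau. Use this equivalence in (\ref{eqn:presentation}), and count the resulting sequences of increasing tableaux. The following example shows that this count need not give the $K$-theoretic quiver coefficients, even up to sign.

\begin{Example}
Take $n=3$ and
\[(r_{00},r_{11},r_{22},r_{33})=(2,3,3,1),\quad(r_{01},r_{12},r_{23})=(2,2,1),\quad(r_{02},r_{13})=(1,0),\quad r_{03}=0.\]
The only rectangles containing boxes are $R_{12}$ and $R_{02}$, which are single boxes, and $R_{13}$, which is a row of length two. Fill them by $T_{12}=1$, $T_{02}=3$ and $T_{13}=24$.

The lower diagram contributes $G_{(1)}\otimes G_{(2)}$. In Buch's recursion, the first and third tensor factors are trivial only if $\sigma_1=\tau_2=\emptyset$. This forces $\tau_1=(1)$ and $\sigma_2=(2)$. So the only term of this form is $1\otimes G_{(3,1)}\otimes1$. It corresponds to the factor sequence $(\emptyset,3124,\emptyset)$.

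However, $3124\equiv1324\equiv1342\sim13422$. Hecke insertion sends the last two words to
\[\begin{array}{ccc}1&2&4\\3\end{array}\qquad\text{and}\qquad\begin{array}{ccc}1&2&4\\3&4\end{array}\]
respectively. (These two tableaux also witness the non-uniqueness of $K$-rectification in \cite[Example~1.3]{TY:jdt}.) The proposed rule therefore counts a sequence of shape $(\emptyset,(3,2),\emptyset)$, whose true coefficient is zero.
\end{Example}

The obstruction is Proposition~\ref{prop:normal}. Hecke insertion has copied an entry of $T_{13}$ into a row below $T_{12}$, where Lemma~\ref{lemma:support} shows that no presentation can account for it. The rule of \cite{BKSTY} uses a filling adapted to the Hecke product. We leave open how much freedom is possible in general.

\begin{Problem}
Determine the fillings of a rectangle diagram by increasing tableaux for which $K$-Knuth factor sequences count the $K$-theoretic quiver coefficients, up to sign.
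\end{Problem}

\end{document}
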